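\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\let\leq\leqslant
\let\geq\geqslant

\title{A dichotomy for coloring homothetic copies of a planar shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact connected semialgebraic set in the plane that has no cusps and is not a point or a segment, for instance a polygonal tree.
We determine when the chromatic number of a family of homothetic copies of $X$ is bounded by a function of its clique number.
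This happens if and only if no one-dimensional part of $X$ is tangent to a supporting line of $X$.
Pawlik et al.\ constructed triangle-free families with large chromatic number for circles, square boundaries and L-shapes.
Our result shows that, among the sets above, their construction is the only obstruction.
\end{abstract}

\maketitle

\section{Introduction}

The chromatic number $\chi(\calF)$ and the clique number $\omega(\calF)$ of a finite family $\calF$ of sets are those of its \emph{intersection graph}, whose vertices are the members of $\calF$ and whose edges are the intersecting pairs.
Following Gy\'arf\'as \cite{Gya87}, we call a class of families \emph{$\chi$-bounded} if $\chi$ is bounded on it by a function of $\omega$.
The study of this property for geometric objects goes back to Asplund and Gr\"unbaum \cite{AsG60}, who established it for axis-parallel rectangles, and to Burling \cite{Bur65}, who refuted it for axis-parallel boxes in space.

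This paper is about families generated by a single set $X$ in the plane.
A \emph{copy} of $X$ will always be a homothetic copy $\lambda X+w$ with $\lambda>0$.
Kim, Kostochka and Nakprasit \cite{KKN04} proved that $\chi\leq 6\omega-6$ for copies of a convex set when $\omega\geq2$.
An earlier argument of Pach \cite{Pac80} gives a linear bound for fat convex sets.
Both proofs find a member with few neighbors.

For thin sets the answer can be different.
Pawlik, Kozik, Krawczyk, Laso\'n, Micek, Trotter and Walczak \cite{PKK14} realized Burling's triangle-free graphs of large chromatic number by segments.
In \cite{PKK13} they settled the case in which $X$ may be scaled \emph{independently} in the two coordinate directions: such a construction exists for every arc-connected compact set other than an axis-parallel rectangle.
For uniform scaling they obtained only a sufficient condition, which holds for circles, square boundaries and equilateral L-shapes.
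This leaves the following problem: for which sets $X$ are the families of copies of $X$ $\chi$-bounded?
Abrishami et al.\ \cite{ABD25} showed that a hereditary class of intersection graphs of curves is $\chi$-bounded unless it contains all of Burling's graphs, but this does not tell which sets realize those graphs.
As far as we know, the problem was open even for polygonal trees.

We solve it for all semialgebraic sets without cusps.
A \emph{shape} is a compact connected semialgebraic subset of the plane with more than one point.
The boundary of a shape $X$ can be cut into finitely many \emph{edges}, which meet only at common endpoints, called \emph{vertices}.
Each edge is a simple semialgebraic arc whose tangent varies continuously up to and including the endpoints.
Near the relative interior of an edge, $X$ consists either of the edge alone or of the edge and one of its two sides.
The edge is \emph{thin} in the first case and \emph{thick} in the second.
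A \emph{cusp} is a vertex that two edges leave in the same direction.
An edge is \emph{exposed} if it is thin and one of its tangent lines, possibly the tangent at an endpoint, is a supporting line of $X$.
The existence of a cusp or of an exposed edge does not depend on how the boundary is cut.

\begin{theorem}
\label{thm:main}
Let $X$ be a shape without cusps that is not a segment.
\begin{enumerate}
\item If $X$ has no exposed edge, then the finite families of copies of $X$ are $\chi$-bounded.
\item If $X$ has an exposed edge, then there are triangle-free families of copies of $X$ with arbitrarily large chromatic number.
\end{enumerate}
\end{theorem}

Copies of a segment form interval graphs, for which $\chi=\omega$.
Polygonal sets have no cusps, so for them the classification is complete.

\begin{corollary}
\label{cor:polygonal}
Let $X$ be a connected union of finitely many segments and triangles.
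The finite families of copies of $X$ are $\chi$-bounded if and only if $X$ is a segment or no thin edge of $X$ lies on the boundary of its convex hull.
\end{corollary}

For example, the letters X and Y and the outline of a five-pointed star give $\chi$-bounded classes, while the letters L, T and V do not.

Part (1) of Theorem~\ref{thm:main} is the new part, and it cannot be proved by finding a member with few neighbors.
Indeed, the polygonal path through $(0,0)$, $(1,0)$, $(2,3)$, $(3,-3)$, $(4,0)$, $(5,0)$ has no exposed edge.
Its vertical translates are pairwise disjoint, and two crossing bundles of $t$ such translates have intersection graph $K_{t,t}$.

Our proof uses the theorem of Chudnovsky, Scott and Seymour \cite{CSS21} that an intersection graph of curves with large chromatic number contains a ball of radius $2$ with large chromatic number.
As in their work, we apply it many times in succession.
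Each time, the surviving copies either lie close to the center of the ball, or they are joined to it by much larger copies.
We show that the first alternative occurs only a bounded number of times, and that many occurrences of the second produce a large clique.
The other main tool is a theorem of Rok and Walczak \cite{RoW19} on curves that cross a fixed curve.
The resulting bound on $\chi$ is very large.
We do not treat sets with cusps or sets that are not semialgebraic.

Section~\ref{sec:exposed} contains the proof of part (2), which is a version of the construction in \cite{PKK13}.
In Section~\ref{sec:bounded} we describe subfamilies that can be discarded, and in Section~\ref{sec:disjoint} we study how a small copy can lie next to a large one.
Part (1) is proved in Section~\ref{sec:proof}.

\section{The case of an exposed edge}
\label{sec:exposed}

Throughout the paper, $X$ is a shape of diameter $1$ that has no cusps and is not a segment, and $V$ is its set of vertices.
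The \emph{size} $s(Y)$ of a copy $Y$ is its diameter.
For an edge $e$ and a vertex $v$ of $X$, we write $e(Y)$, $v(Y)$ and $V(Y)$ for the parts of $Y$ corresponding to $e$, $v$ and $V$.
All families are finite.
The standard facts about semialgebraic sets that we use can be found in \cite{BCR98}.
In particular, these sets are locally connected, their connected components are arc-connected, and the members of a semialgebraic family have a bounded number of components.

Since edges leave each vertex in different directions, there is $c\in(0,1)$ such that
\begin{equation}
\label{eq:apart}
\text{every point $q$ of an edge is at distance at least $c\cdot\dist(q,V)$ from all other edges.}
\end{equation}

Let $\calF$ be a family of sets in the half-plane $y\leq0$.
Let $R$ be a closed axis-parallel square with its top side on the $x$-axis, let $\sigma(R)$ be its side length, and let $\calF(R)$ consist of the members of $\calF$ that meet $R$.
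We call $R$ an \emph{$\eps$-probe} of $\calF$ if the members of $\calF(R)$ are pairwise disjoint and, for every $Y\in\calF(R)$, the set $Y\cap R$ lies in the strip $-\eps\sigma(R)\leq y\leq0$ and contains an arc joining the two vertical sides of $R$.

\begin{proposition}
\label{prop:exposed}
Suppose that $X$ lies in the half-plane $y\leq0$ and that the $x$-axis is tangent to a thin edge of $X$.
For every $k\geq1$ and $\eps\in(0,1)$, there are a triangle-free family $\calF$ of copies of $X$ in this half-plane and a finite set of pairwise disjoint $\eps$-probes of $\calF$ with the following property: every proper coloring of $\calF$ uses at least $k$ colors on $\calF(R)$ for one of these probes $R$.
\end{proposition}

\begin{proof}
We may assume that the point of tangency is the origin, that it is a vertex, and that a thin edge $e$ leaves it in the direction of the positive $x$-axis.
For small $d>0$, consider the square $R=[d-cd/4,\,d+cd/4]\times[-cd/2,\,0]$.
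The edge $e$ crosses $R$ at depth $o(d)$.
By \eqref{eq:apart} no other edge meets $R$, and as $e$ is thin, $X\cap R=e\cap R$.
So, for every $\eps$, the family $\{X\}$ has arbitrarily small $\eps$-probes that meet $X$.
This settles the case $k=1$.

Assume the statement for $k$ and all $\eps$.
Let $h>0$ be the vertical width of $X$, and let $\eta=\min\{\eps/16,h/10\}$.
Take the family $\calI$ and the probes given by the statement for $k$ and $\eta$.
Let $g$ be $\eta$ times the smallest side length of these probes.
Consider one of the probes $R$, and write its projection to the $x$-axis as $[x_R,x_R+\sigma]$.
Add a copy $D_R$ of size $\sigma/4$ that touches the line $y=g$ from below and projects into $[x_R+5\sigma/8,\,x_R+7\sigma/8]$.
It reaches below the line $y=-\eta\sigma$, so it meets every member of $\calI(R)$.
It meets no other member of $\calI$ and no other added copy.
Hence the enlarged family $\calJ$ is triangle-free.

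Now regard $y=g$ as the axis, and replace $R$ by two $(\eps/2)$-probes of $\calJ$.
The probe $R'$ is the square over $[x_R+\sigma/8,\,x_R+3\sigma/8]$, and $\calJ(R')=\calI(R)$.
The probe $R''$ is an $(\eps/2)$-probe of $\{D_R\}$ that meets $D_R$ and has side less than $\min\{g,\sigma/8\}$, so that $\calJ(R'')=\{D_R\}$.
All these probes are pairwise disjoint.
Let $\kappa$ be their smallest side length divided by four times the diameter of the union of $\calJ$ and its probes, and let $\eps_0=\eps\kappa/4$.

Take the family $\calO$ and the probes given by the statement for $k$ and $\eps_0$.
Inside each of these probes $S$, place a homothetic image of $\calJ$ and its probes, of total diameter $\sigma(S)/4$, with its axis on the line $y=-2\eps_0\sigma(S)$.
This image is disjoint from all members of $\calO$.
Let $\calF$ consist of $\calO$ and all the images of $\calJ$; it is triangle-free.
Move each probe $T$ of the image in $S$ vertically until its top side is on the $x$-axis.
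The distance moved is $2\eps_0\sigma(S)\leq\eps\sigma(T)/2$.
Therefore, the moved square is an $\eps$-probe of $\calF$, and it meets exactly the members of $\calO(S)$ and the members of the image that meet $T$.
The moved squares are pairwise disjoint.

Consider a proper coloring of $\calF$.
Some $\calO(S)$ receives at least $k$ colors, and in the image placed in $S$, so does some $\calI(R)$.
If $\calO(S)\cup\calI(R)$ receives more than $k$ colors, the probe obtained from $R'$ is as required.
Otherwise, $\calO(S)$ and $\calI(R)$ receive the same $k$ colors.
None of them is the color of $D_R$, so the probe obtained from $R''$ is as required.
\end{proof}

After a rotation, Proposition~\ref{prop:exposed} gives part (2) of Theorem~\ref{thm:main}.

\section{Subfamilies of bounded chromatic number}
\label{sec:bounded}

We need two results on curves, by which we mean simple arcs in the plane.
A \emph{string graph} is the intersection graph of a finite family of curves.
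Every family of copies of $X$ defines a string graph, as the proof of Lemma~\ref{lem:curve} shows.

\begin{theorem}[Chudnovsky, Scott, Seymour \cite{CSS21}]
\label{thm:css}
For every $\xi$ there is $\zeta$ such that every string graph with chromatic number greater than $\zeta$ has a vertex $u$ for which the vertices at distance at most $2$ from $u$ induce a subgraph with chromatic number greater than $\xi$.
\end{theorem}

\begin{theorem}[Rok, Walczak \cite{RoW19}]
\label{thm:rw}
For every $t\geq1$, the families of curves in which each member crosses a fixed curve in at least one and at most $t$ points are $\chi$-bounded.
\end{theorem}

\begin{lemma}
\label{lem:curve}
For every $\omega$ there is a constant $b=b(X,\omega)$ with the following property.
Let $\gamma$ be a line or an edge of a copy of $X$.
If $\calF$ is a family of copies that all meet $\gamma$ and $\omega(\calF)\leq\omega$, then $\chi(\calF)\leq b$.
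\end{lemma}

\begin{proof}
If $\gamma$ is a line, replace it by a long segment.
Choose $\eps>0$ so small that the open $\eps$-neighborhoods $U_Y$ of the members $Y\in\calF$ have the same intersection graph as $\calF$.
As $Y$, $\eps$ and $\gamma$ vary, the sets $U_Y\setminus\gamma$ form finitely many semialgebraic families.
So each of them has at most $t$ components, where $t$ depends only on $X$.

For each intersecting pair $Y,Y'\in\calF$, mark a point of $(U_Y\cap U_{Y'})\setminus\gamma$.
In $U_Y$, draw a tree that contains the points marked for $Y$ and crosses $\gamma$ at least once and at most $t$ times.
To do so, connect the marked points within each component of $U_Y\setminus\gamma$, and join the components by short arcs across $\gamma$.
Walking around this tree gives a curve in $U_Y$ that visits the points marked for $Y$ and crosses $\gamma$ at least once and at most $2t$ times.
These curves have the same intersection graph as $\calF$, and Theorem~\ref{thm:rw} applies.
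\end{proof}

\begin{lemma}
\label{lem:point}
Let $o$ be a point, and let $\calF$ be a family of copies with $\omega(\calF)\leq\omega$ and $\dist(Y,o)\leq Ls(Y)$ for all $Y\in\calF$.
Then $\chi(\calF)$ is bounded in terms of $X$, $\omega$ and $L$.
\end{lemma}

\begin{proof}
Three points of $X$ span a triangle of some area $\alpha>0$.
Hence every $Y\in\calF$ has two points that span with $o$ a triangle of area at least $\alpha s(Y)^2/3$.
Both are within distance $(L+1)s(Y)$ of $o$, so the lines joining them to $o$ make an angle of at least $\varphi=\varphi(\alpha,L)>0$.
Since $Y$ is connected, it meets one of $\lceil\pi/\varphi\rceil$ fixed, equally spaced lines through $o$.
Apply Lemma~\ref{lem:curve} to each of these lines.
\end{proof}

The next lemma, a Whitney-type decomposition, confines a family that is far from a given set to a small region.

\begin{lemma}
\label{lem:whitney}
Let $B$ be a compact set, let $M\geq1$, and let $\calW$ be a nonempty family of copies with $\dist(W,B)>16Ms(W)$ for all $W\in\calW$.
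Then there are $\rho>0$ and $\calW'\subseteq\calW$ such that $\chi(\calW')\geq\chi(\calW)/27$, the union of $\calW'$ has diameter at most $\rho$, and $\dist(W,B)\geq M\rho$ for all $W\in\calW'$.
\end{lemma}

\begin{proof}
For $W\in\calW$, let $k$ be the integer with $8M2^k\leq\dist(W,B)<16M2^k$.
Then $s(W)<2^k$.
Give $W$ a label $(k,i,j)$ such that $W$ meets the square $2^k([i,i+1)\times[j,j+1))$.
If two members intersect, their distances from $B$ differ by a factor less than $2$, so their values of $k$ differ by at most $1$.
If these values are equal, their values of $i$ differ by at most $2$, and the same holds for $j$.
Thus intersecting members whose labels agree modulo $3$ have equal labels.
It follows that the members with some one label $(k,i,j)$ form a family $\calW'$ with $\chi(\calW')\geq\chi(\calW)/27$.
They lie in a square of side $3\cdot2^k$, and we can take $\rho=8\cdot2^k$.
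\end{proof}

\section{Disjoint copies of different sizes}
\label{sec:disjoint}

From now on, $X$ has no exposed edge.
Fix $\theta\in(0,\pi/2]$ such that any two edges leaving a common vertex make an angle of at least $\theta$.
We subdivide the edges so finely that the following two conditions hold.
\begin{enumerate}
\item[(a)] Any two tangent lines of the same edge make an angle less than $\theta/4$.
\item[(b)] If $e$ is a thin edge, $p\in e$, and $\ell$ is a line through $p$ parallel to a tangent of $e$, then $X$ has points strictly on both sides of $\ell$.
\end{enumerate}
Condition (b) can be achieved because the tangent lines of the thin edges form a compact set of lines, disjoint from the closed set of supporting lines.
By (a), every edge is the graph of a function over each of its tangent lines.
The choice of $\theta$ also gives the following.
\begin{enumerate}
\item[(c)] If $e$ is a thick edge and $p\in e$, take a tangent ray at $p$ pointing along $e$, and turn it toward the side occupied by $X$ by an angle in $(0,\theta)$. Then a short initial piece of the resulting ray lies in $X$. Moreover, $X$ contains a nondegenerate triangle with a vertex at $p$.
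\end{enumerate}

The first lemma says that corresponding edges of two disjoint copies cannot come close, except near a vertex.

\begin{lemma}
\label{lem:parallel}
The following holds for all sufficiently small $\delta>0$.
If $Y$ and $Y'$ are copies and $e$ is an edge with
\[\dist\bigl(e(Y),e(Y')\bigr)\leq\delta s(Y')\qquad\text{and}\qquad\dist\bigl(Y',V(Y)\bigr)\geq s(Y')/\delta,\]
then $Y$ and $Y'$ intersect.
\end{lemma}

\begin{proof}
Suppose not.
After scaling and translating so that $Y'=X$, we obtain an edge $e$, copies $Y_n$ disjoint from $X$, and points $q_n\in e(Y_n)$ such that $q_n\to p\in e$ and $\dist(q_n,V(Y_n))\to\infty$.
In particular, $s(Y_n)\to\infty$.
We may assume that the tangent lines of $e(Y_n)$ at $q_n$ converge to a line $\ell$ through $p$.
This line is parallel to a tangent of $e$, and we regard it as horizontal.
Fix an axis-parallel square $D$ containing $X$ in its interior.
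For large $n$, the edge $e(Y_n)$ crosses $D$ from left to right as the graph of a function, and within $D$ it converges uniformly to $\ell$.

If $e$ is thin, then by (b) the connected set $X$ has points above and below $e(Y_n)$ for large $n$.
So it meets $e(Y_n)$, a contradiction.

Let $e$ be thick, with $X$ on its upper side, say.
By \eqref{eq:apart}, no other edge of $Y_n$ meets $D$ for large $n$, so $Y_n$ contains the whole part of $D$ above $e(Y_n)$.
By (a), and by (c) with the angle $\theta/2$, the set $X$ has a point strictly above $\ell$.
This point lies in $Y_n$ for large $n$, a contradiction again.
\end{proof}

Near a vertex, corresponding edges may run side by side, but only in one order.
Let $v$ be an endpoint of an edge $e$.
A Cartesian coordinate system is \emph{adapted} to $(e,v)$ if $e$ leaves $v$ in the direction of the negative $x$-axis.
In such a system, $e(Y)$ is the graph of a function with right endpoint $v(Y)$, for every copy $Y$.
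The direction of the $y$-axis is still free.

\begin{lemma}
\label{lem:side}
For every edge $e$ and endpoint $v$ of $e$, there is an adapted coordinate system in which the following holds for all sufficiently small $\delta>0$.
If $Y$ and $Y'$ are disjoint copies with
\[s(Y')\leq\delta s(Y)\qquad\text{and}\qquad|v(Y)-v(Y')|\leq\delta s(Y'),\]
then $e(Y)$ is above $e(Y')$ on every vertical line that meets both.
\end{lemma}

\begin{proof}
Put the origin at $v$.
The direction of the $y$-axis is chosen in each case below, in terms of $X$, $e$ and $v$ only.
If the statement fails for that choice, there are copies $Y_n=\lambda_nX+w_n$ disjoint from $X$, with $\lambda_n\to\infty$ and $w_n\to0$, such that $e(Y_n)$ is below $e$ on some vertical line.
As these two edges are disjoint graphs, $e(Y_n)$ is below $e$ on every vertical line that meets both.
On bounded sets, $e(Y_n)$ converges to the negative $x$-axis.

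\emph{Case 1: $e$ is thick.}
Either direction will do.
By (c), $X$ contains a triangle $T$ with a vertex at the origin.
For large $n$, the centroid of $T$ lies in $\lambda_nT+w_n\subseteq Y_n$, a contradiction.

\emph{Case 2: $e$ is thin, and another edge $f$ ends at $v$.}
Direct the $y$-axis so that the ray $r$ tangent to $f$ at $v$ lies in the half-plane $y\geq0$.
Let $S$ be the closed sector in this half-plane between the negative $x$-axis and $r$.
Fix a large disc $D$ centered at the origin.
For large $n$, the set $e(Y_n)\cup f(Y_n)$ cuts $D$ into two parts.
The part $S_n$ lying immediately above $e(Y_n)$ converges to $S\cap D$.
The left endpoint $z$ of $e$ is above $e(Y_n)$.
Since $r$ makes an angle of at least $\theta$ with the negative $x$-axis, (a) implies that the vertical segment from $z$ down to $e(Y_n)$ avoids $f(Y_n)$ for large $n$.
So $z\in S_n$.
As $X$ is connected and disjoint from $Y_n$, we get $X\subseteq S_n$, and in the limit $X\subseteq S$.
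Thus the $x$-axis supports $X$, and $e$ is exposed, a contradiction.

\emph{Case 3: $e$ is thin, and no other edge ends at $v$.}
Now $X$ coincides with $e$ near $v$.
Let $Z$ be the component of $X\cap\{x<0\}$ that contains $e\setminus\{v\}$.
If $Z$ were contained in the $x$-axis, then $Z\cup\{v\}$ would be a segment that is both open and closed in $X$, so $X$ would be a segment.
Hence $Z$ contains an arc from a point of $e\setminus\{v\}$ to a point $z$ off the $x$-axis.
Direct the $y$-axis so that $z$ is below the $x$-axis.
For large $n$, the graph $e(Y_n)$ is defined over the whole projection of this arc.
The arc starts above $e(Y_n)$ and ends below it, so $X$ meets $Y_n$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

It remains to prove part (1).
Fix $\delta\in(0,1)$ for which Lemma~\ref{lem:parallel} holds and Lemma~\ref{lem:side} holds for all pairs $(e,v)$.
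Fix $a\in(0,1)$ such that the projection of each edge of $X$ to the tangent at either endpoint has length at least $a$, and each edge is at distance at least $a$ from every vertex not on it.
Let $m$ be the number of edges, and put
\[M=\frac{5}{a\delta^2},\qquad L=16M+\frac{32M+1}{\delta}.\]

We use induction on the bound $\omega$ for the clique number, the case $\omega=1$ being trivial.
Let $\omega\geq2$, and put
\[p=2^{\omega+1}-1,\qquad q=\omega+m\omega(2p+1),\qquad n=m+q.\]
Suppose that $\calF_0$ is a family of copies with $\omega(\calF_0)\leq\omega$ and with chromatic number large enough in terms of $X$ and $\omega$.
We construct families $\calF_0\supseteq\calF_1\supseteq\cdots\supseteq\calF_n$, in such a way that $\chi(\calF_j)$ is as large as we wish provided that $\chi(\calF_{j-1})$ is large enough.

In step $j$, Theorem~\ref{thm:css} gives $B_j\in\calF_{j-1}$ such that the members at distance at most $2$ from $B_j$ in the intersection graph of $\calF_{j-1}$ have large chromatic number.
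The neighbors of $B_j$ have clique number at most $\omega-1$, so their chromatic number is bounded by induction.
Hence the members at distance exactly $2$ have large chromatic number.
Each such member $W$ is disjoint from $B_j$, and we fix a \emph{link} for it, that is, a member of $\calF_{j-1}$ that meets both $W$ and $B_j$.
By Lemma~\ref{lem:point}, the chromatic number stays large when we discard every $W$ with $\dist(W,V(B_j))\leq Ls(W)$.
Split the remaining members according to whether $\dist(W,B_j)\leq16Ms(W)$ or not.
One of the two parts has large chromatic number.

If the first part does, we let it be $\calF_j$ and call step $j$ \emph{near}.
Otherwise, we call the step \emph{far}, apply Lemma~\ref{lem:whitney} to the second part and $B_j$, and let $\calF_j$ be the resulting subfamily.
In a far step there is $\rho>0$ such that the union of $\calF_j$ has diameter at most $\rho$, while the link of each $W\in\calF_j$ has size at least $\dist(W,B_j)\geq M\rho$.

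\begin{lemma}
\label{lem:near}
There are at most $m$ near steps.
\end{lemma}

\begin{proof}
Take $W\in\calF_n$.
For every near step $j$, the copy $W$ is within distance $16Ms(W)$ of an edge of $B_j$.
Also,
\[s(B_j)\geq\dist(W,V(B_j))-\dist(W,B_j)>(L-16M)s(W)=(32M+1)s(W)/\delta.\]
If there are more than $m$ near steps, the same edge $e$ occurs for two of them, say $i<j$.
Then
\[\dist\bigl(e(B_i),e(B_j)\bigr)\leq(32M+1)s(W)\leq\delta s(B_j).\]
Since $B_j\in\calF_i$, we have $\dist(B_j,V(B_i))>Ls(B_j)\geq s(B_j)/\delta$.
By Lemma~\ref{lem:parallel}, $B_i$ and $B_j$ intersect.
But all members of $\calF_i$ are disjoint from $B_i$.
\end{proof}

So there are at least $q$ far steps.
Take the first $q$ of them and renumber them $1,\ldots,q$.
Let $\rho_i$ be the number $\rho$ of the $i$th one, and let $P_i(W)$ be the link fixed in that step for $W\in\calF_n$.
The links of later steps belong to the family produced by this step.
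Hence, for all $W,W'\in\calF_n$ and $i<j$,
\begin{equation}
\label{eq:scales}
s(P_i(W))\geq M\rho_i,\qquad\rho_i\geq s(P_j(W'))\geq M\rho_j.
\end{equation}
The union of $\calF_n$ has diameter at most $\rho_q$.
We next show that many links of each member meet it in the same way.

\begin{lemma}
\label{lem:type}
For every $W\in\calF_n$, there are an edge $e$, an endpoint $v$ of $e$, and a set $J\subseteq\{1,\ldots,q\}$ with $|J|=p$ such that, for all $i\in J$ and with $\ell=\max J$,
\[W\cap e(P_i(W))\neq\emptyset\qquad\text{and}\qquad\dist\bigl(W,v(P_i(W))\bigr)\leq2\rho_\ell/\delta.\]
\end{lemma}

\begin{proof}
Write $P_i=P_i(W)$ and $d_i=\dist(W,V(P_i))$.
At most $\omega$ of the links contain $W$.
Each of the others has an edge that meets $W$, because $W$ is connected.
So there are an edge $e$ and a set $I$ of $\omega(2p+1)$ indices such that $W$ meets $e(P_i)$ for all $i\in I$.

For $i,j\in I$, write $i\prec j$ if $i<j$ and $d_i\geq2s(P_j)/\delta$.
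This is a partial order, since the sizes $s(P_j)$ decrease with $j$.
If $i\prec j$, then
\[\dist\bigl(e(P_i),e(P_j)\bigr)\leq s(W)\leq\rho_j\leq\delta s(P_j),\qquad\dist\bigl(P_j,V(P_i)\bigr)\geq d_i-s(P_j)\geq s(P_j)/\delta,\]
so $P_i$ meets $P_j$ by Lemma~\ref{lem:parallel}.
Thus every chain has at most $\omega$ elements, and there is an antichain of $2p+1$ elements.
Let $h$ be its largest index, and let $I'$ consist of the other $2p$.
For all $i,j\in I'$, we have $d_i<2s(P_h)/\delta\leq2\rho_j/\delta$ by \eqref{eq:scales}.

For $i\in I'$, the vertex of $P_i$ nearest to $W$ is therefore within distance $d_i+s(W)\leq3\rho_i/\delta<as(P_i)$ of $e(P_i)$.
So it is an endpoint of $e(P_i)$.
It corresponds to the same endpoint $v$ of $e$ for at least $p$ indices, and we let $J$ consist of $p$ of them.
\end{proof}

There are at most $2m\cdot2^q$ triples $(e,v,J)$.
Hence the members of $\calF_n$ with some one triple form a family $\calW$ of large chromatic number.
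Use the coordinate system that Lemma~\ref{lem:side} provides for $(e,v)$, and let $\ell=\max J$.
For $i\in J$ and $W\in\calW$, the vertex $v(P_i(W))$ is within distance $3\rho_\ell/\delta$ of every point of $\bigcup\calW$, and $s(P_i(W))\geq M\rho_\ell$.
Any two of these vertices are at most $5\rho_\ell/\delta\leq\delta M\rho_\ell$ apart.
By the choice of $M$, by \eqref{eq:scales} and by Lemma~\ref{lem:side}, the following hold for all $W,W'\in\calW$ and $i,j\in J$.
\begin{enumerate}
\item[(A)] The left endpoint of $e(P_i(W))$ is to the left of all of $\bigcup\calW$.
\item[(B)] If $i<j$ and $e(P_i(W))$ is below $e(P_j(W'))$ on some vertical line, then $P_i(W)$ meets $P_j(W')$.
\end{enumerate}
Let $b=b(X,\omega)$ be the constant of Lemma~\ref{lem:curve}.

\begin{lemma}
\label{lem:clique}
Let $k\geq0$, let $J'\subseteq J$ with $|J'|=2^k-1$, and let $\calU\subseteq\calW$ with $\chi(\calU)>2b(2^k-1)$.
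Then there are $k$ pairwise intersecting links $P_i(W)$ with $W\in\calU$ and with distinct indices $i\in J'$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial, so let $k\geq1$ and use induction.
Let $j$ be the middle element of $J'$.
Choose $W_0\in\calU$ whose leftmost point has the largest abscissa $x_0$, and put $P=P_j(W_0)$.
Discard the members of $\calU$ that meet the line $x=x_0$ or the edge $e(P)$.
By Lemma~\ref{lem:curve}, this lowers the chromatic number by at most $2b$.

Every remaining member lies to the left of the line $x=x_0$.
The edge $e(P)$ meets $W_0$, so by (A) it extends horizontally over all the remaining members.
Each of them is therefore entirely above or entirely below $e(P)$.
One of these two groups, call it $\calU'$, has chromatic number greater than $2b(2^{k-1}-1)$.

Suppose that $\calU'$ is above $e(P)$.
For $W\in\calU'$ and $i\in J'$ with $i>j$, the edge $e(P_i(W))$ meets $W$, so it has a point above $e(P)$.
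By (B), $P_i(W)$ meets $P$.
Apply the induction hypothesis to $\calU'$ and $\{i\in J':i>j\}$, and add $P$ to the $k-1$ links obtained.

Suppose that $\calU'$ is below $e(P)$.
For $W\in\calU'$ and $i\in J'$ with $i<j$, the edge $e(P_i(W))$ has a point below $e(P)$, so again $P_i(W)$ meets $P$ by (B).
Apply the induction hypothesis to $\calU'$ and $\{i\in J':i<j\}$, and add $P$.
\end{proof}

If $\chi(\calF_0)$ is large enough, then $\chi(\calW)>2bp$.
Lemma~\ref{lem:clique} with $k=\omega+1$ then yields $\omega+1$ pairwise intersecting members of $\calF_0$, and they are distinct by \eqref{eq:scales}.
This contradicts $\omega(\calF_0)\leq\omega$.
Hence $\chi(\calF_0)$ is bounded in terms of $X$ and $\omega$, and Theorem~\ref{thm:main} is proved.
\qed

\end{document}
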